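\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,d}
\newcommand{\T}{\mathbb T}
\newcommand{\common}{\mathcal M}
\newcommand{\exc}{\mathcal E}
\numberwithin{equation}{section}

\title[Common invariant measures and entrance times]{Common invariant measures for beta-transformations:\\ a proof by entrance times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A05; Secondary 11K55, 37E05}
\keywords{beta-transformation, common invariant measure, singular measure, entrance time}

\begin{document}
\begin{abstract}
Let $\beta>1$ be irrational, and let $\gamma>1$ be either $\beta^2$ or $a\beta+c$ with $a,c\in\mathbb Q$ and $a+c\ne1$. Zhao proved that the point mass at zero is the only singular probability preserved by the beta-transformations in both bases. We give a shorter and more elementary proof, in which invariance is tested against the time that an irrational rotation needs to enter a short arc. One estimate covers both families, and neither signed measures nor unique ergodicity are used.
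\end{abstract}
\maketitle

\section{Introduction}

Let $X\coloneqq[0,1)$, with Lebesgue measure $\lambda$. Each base $b>1$ defines a \textbf{beta-transformation}
$$
T_b:X\to X,\qquad T_b(x)\coloneqq bx-\lfloor bx\rfloor .
$$
All measures in this note are finite, nonnegative and Borel. A Borel map $F:X\to X$ \textbf{preserves} $\mu$ if $\mu(F^{-1}E)=\mu(E)$ for all Borel sets $E$, and $\mu$ is \textbf{singular} if $\mu\perp\lambda$. The map $T_b$ preserves the point mass $\delta_0$. It also preserves exactly one absolutely continuous probability, the \textbf{R\'enyi--Parry measure} $\nu_b$ \cite{Parry,Renyi}. We write $\common(\beta,\gamma)$ for the set of probabilities preserved by both $T_\beta$ and $T_\gamma$.

Zhao \cite{Zhao} determined $\common(\beta,\gamma)$ for two families of pairs. The absolutely continuous members were already known, so the problem was to exclude singular members other than $\delta_0$. Here we exclude them by a simpler argument.

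\subsection{Main results}

The main theorem is \cite[Theorem~1.1]{Zhao}, which we prove under the same hypotheses.

\begin{theorem}[Zhao]\label{thm:affine}
Suppose that $\beta>1$ is irrational and that $\gamma=a\beta+c>1$, where $a,c\in\mathbb Q$ and $a+c\ne1$. If $T_\beta$ and $T_\gamma$ preserve a singular measure $\mu$, then $\mu=\mu(X)\delta_0$.
\end{theorem}

To describe all of $\common(\beta,\gamma)$, put
$$
\exc\coloneqq\{b>1:b^2=ub+v\text{ for some integers }u\ge v\ge1\},
$$
and call a pair of bases \textbf{exceptional} if it is $\{b,b+1\}$ for some $b\in\exc$. The theorem and the known results on R\'enyi--Parry measures then give \cite[Corollary~1.2]{Zhao}.

\begin{corollary}[Zhao]\label{cor:affine}
For $\beta$ and $\gamma$ as in Theorem~\ref{thm:affine},
\begin{equation}\label{eq:classification}
\common(\beta,\gamma)=
\begin{cases}
\{(1-t)\delta_0+t\nu_\beta:0\le t\le1\},&\{\beta,\gamma\}\text{ exceptional},\\[3pt]
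\{\delta_0\},&\text{otherwise}.
\end{cases}
\end{equation}
\end{corollary}

The estimate behind Theorem~\ref{thm:affine} also proves \cite[Theorem~1.3]{Zhao}.

\begin{theorem}[Zhao]\label{thm:square}
Suppose that $\beta>1$ is irrational. If $T_\beta$ and $T_{\beta^2}$ preserve a singular measure $\mu$, then $\mu=\mu(X)\delta_0$. Formula \eqref{eq:classification} holds for $\gamma=\beta^2$, and this pair is exceptional exactly when $\beta=(1+\sqrt5)/2$.
\end{theorem}

\subsection{Previous work and proof strategy}

For integer bases the subject begins with Furstenberg \cite{Furstenberg}, and the rigidity theorems of Rudolph \cite{Rudolph} and Johnson \cite{Johnson} assume positive entropy. So does the theorem of Hochman and Shmerkin \cite[Corollary~1.11]{HS} on multiplicatively independent bases, one of which is Pisot. The pairs with equal R\'enyi--Parry measures are described by Brown and Yin \cite{BY} and by Huang and Wang \cite{HW}.

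The only earlier proofs of Theorems~\ref{thm:affine} and~\ref{thm:square} that we know are those in \cite{Zhao}, and we take two observations from them. First, after clearing denominators, $T_\gamma T_\beta(x)$ and $T_\beta T_\gamma(x)$ differ modulo one by an integer multiple $j(x)\beta$ of $\beta$; the same is true of $T_{\beta^2}(x)$ and $T_\beta T_\beta(x)$. Second, $\int j\dd\mu$ is a nonzero constant times $\int x\dd\mu$. The task is therefore to prove that $\int j\dd\mu=0$ when $\mu$ is singular.

For this, Zhao splits $\mu$ along the level sets of $j$, pushes the pieces forward, and assembles their rotated copies into a signed measure by means of telescoping operators. That measure is shown to be rotation-invariant, and unique ergodicity, applied to its Jordan decomposition, makes it a multiple of $\lambda$. A lemma on piecewise affine maps shows that it is also singular. A second measure is constructed for the squared base.

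We replace these constructions by a test function, the entrance time of the rotation into an arc $I$ of length $3/n$. This function drops by one at each step taken outside $I$, so the difference of its values at the two points above is $j(x)$, unless they lie within a few steps of $I$. The difference has integral zero by invariance. For suitable $n$ the entrance time is less than $n$, while singularity allows the set of bad points to have measure $o(1/n)$. Apart from basic measure theory, the only input is Dirichlet's approximation theorem.

Entrance times are a classical tool; see Kakutani \cite{Kakutani}. A related rigidity result for translations in a group of rank two is Boshernitzan's theorem that minimal interval exchanges of rank two are uniquely ergodic \cite{Boshernitzan}. We use no result from either paper. Our contribution is the proof of Proposition~\ref{prop:drift}; its statement abstracts what is shown, for two particular pairs of maps, in \cite{Zhao}.

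Section~\ref{sec:prelim} bounds the entrance time and recalls the absolutely continuous case. Section~\ref{sec:affine} contains the estimate and the proof of Theorem~\ref{thm:affine}. Section~\ref{sec:square} treats the squared base, and Section~\ref{sec:scope} indicates where the argument stops.

\section{Preliminaries}\label{sec:prelim}

If $T_b$ preserves $\mu$, then integrating $\lfloor bx\rfloor=bx-T_b(x)$ gives
\begin{equation}\label{eq:digit}
\int_X\lfloor bx\rfloor\dd\mu=(b-1)\int_Xx\dd\mu .
\end{equation}

Let $\T\coloneqq\mathbb R/\mathbb Z$, with Lebesgue measure again denoted by $\lambda$. Real numbers are reduced modulo one whenever they are used as points of $\T$. Given an irrational $\theta$ and an open arc $I\subset\T$, the \textbf{entrance time} into $I$ is the Borel function
$$
\tau_I(y)\coloneqq\min\{\ell\in\mathbb Z_{\ge0}:y+\ell\theta\in I\},\qquad y\in\T .
$$

\begin{lemma}\label{lem:entrance}
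There are arbitrarily large integers $n$ such that $\tau_I<n$ on $\T$ for every open arc $I$ of length $3/n$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem \cite[Chapter~XI]{HardyWright}, there are reduced fractions $m/n$ with $n$ arbitrarily large and $|\theta-m/n|<1/n^2$. The $n$ points $y+\ell m/n$, $0\le\ell<n$, are equally spaced, so one of them is within $1/(2n)$ of the midpoint of $I$. Replacing $m/n$ by $\theta$ moves that point by less than $1/n$, so it stays in $I$.
\end{proof}

The rest of this section serves only to deduce \eqref{eq:classification} and plays no part in the proof of Theorem~\ref{thm:affine}. We quote the following theorem \cite{BY}, \cite[Theorem~1.1]{HW}: for distinct nonintegers $\beta,\gamma>1$,
\begin{equation}\label{eq:coincidence}
\nu_\beta=\nu_\gamma\quad\Longleftrightarrow\quad\{\beta,\gamma\}\text{ is exceptional}.
\end{equation}
The deduction is the same as in \cite{Zhao}.

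\begin{lemma}\label{lem:reduction}
Let $\beta,\gamma>1$ be distinct, with $\beta$ irrational. If every singular measure preserved by $T_\beta$ and $T_\gamma$ is a multiple of $\delta_0$, then \eqref{eq:classification} holds.
\end{lemma}

\begin{proof}
Let $\mu\in\common(\beta,\gamma)$. Each $T_b$ has finitely many affine branches of slope $b$, so images and preimages of $\lambda$-null sets are $\lambda$-null. By uniqueness of the Lebesgue decomposition, both maps preserve the singular and the absolutely continuous part of $\mu$. Hence, for some $t\in[0,1]$,
$$
\mu=(1-t)\delta_0+t\nu_\beta=(1-t)\delta_0+t\nu_\gamma .
$$
Suppose that $t>0$, so that $\nu_\beta=\nu_\gamma$. The image of $\lambda$ under $T_\beta$ has a density with values in $\beta^{-1}\mathbb Z$, and $1\notin\beta^{-1}\mathbb Z$. Thus $\nu_\gamma=\nu_\beta\ne\lambda$, and $\gamma$ is not an integer. By \eqref{eq:coincidence}, the pair is exceptional. Conversely, for an exceptional pair \eqref{eq:coincidence} shows that every $t\in[0,1]$ occurs.
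\end{proof}

\section{Rational affine relations}\label{sec:affine}

Both theorems rest on the following proposition.

\begin{proposition}\label{prop:drift}
Let $F,G:X\to X$ be Borel maps preserving a singular measure $\mu$. Suppose that
$$
qF(x)\equiv qG(x)+j(x)\theta\pmod1\qquad\text{for all }x\in X,
$$
where $q\ge1$ is an integer, $\theta$ is irrational, and $j:X\to\mathbb Z$ is bounded and Borel. Then $\int_Xj\dd\mu=0$.
\end{proposition}

\begin{proof}
Put $\kappa\coloneqq|\int_Xj\dd\mu|$ and $L\coloneqq\max|j|$. The measure on $\T$ given by
$$
\rho(E)\coloneqq\sum_{\ell=-L}^{L}\mu\{x\in X:qx+\ell\theta\in E\}
$$
is singular, since it is carried by finitely many affine images of a $\lambda$-null set.

Take $n$ and $I$ as in Lemma~\ref{lem:entrance}. For $y\notin I$ we have $\tau_I(y)-\tau_I(y+\theta)=1$. Therefore, whatever the sign of $j(x)$,
$$
\tau_I\bigl(qG(x)\bigr)-\tau_I\bigl(qF(x)\bigr)=j(x),
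$$
unless one of the points $qG(x)+\ell\theta$, $|\ell|\le L$, lies in $I$. As $G$ preserves $\mu$, such $x$ form a set of measure at most $\rho(I)$, and there the two sides differ by at most $n+L$. The left side has integral zero, because $F$ and $G$ both preserve $\mu$. Hence
\begin{equation}\label{eq:arc}
\kappa\le(n+L)\,\rho(I).
\end{equation}

An open interval $A\subset(0,1)$ contains $\lfloor n\lambda(A)/3\rfloor$ disjoint open arcs of length $3/n$. Summing \eqref{eq:arc} over them, dividing by $n+L$ and letting $n\to\infty$, we get
$$
\kappa\,\lambda(A)\le3\rho(A).
$$
This inequality passes to open subsets of $(0,1)$ by countable additivity, and to Borel subsets by outer regularity. Since $\rho$ is singular, one such subset has $\lambda(A)=1$ and $\rho(A)=0$. Thus $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Choose an integer $q\ge1$ with $qa,qc\in\mathbb Z$. Modulo one,
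$$
T_\gamma T_\beta(x)-T_\beta T_\gamma(x)
\equiv\gamma\bigl(\beta x-\lfloor\beta x\rfloor\bigr)-\beta\bigl(\gamma x-\lfloor\gamma x\rfloor\bigr)
=\bigl(\lfloor\gamma x\rfloor-a\lfloor\beta x\rfloor\bigr)\beta-c\lfloor\beta x\rfloor .
$$
After multiplication by $q$ the last term is an integer. So Proposition~\ref{prop:drift} applies to $F=T_\gamma T_\beta$ and $G=T_\beta T_\gamma$, with $\theta=\beta$ and $j(x)=q\lfloor\gamma x\rfloor-qa\lfloor\beta x\rfloor$. By \eqref{eq:digit},
\begin{equation}\label{eq:moment}
0=\int_Xj\dd\mu=q\bigl(\gamma-1-a(\beta-1)\bigr)\int_Xx\dd\mu=q(a+c-1)\int_Xx\dd\mu .
\end{equation}
As $a+c\ne1$, we have $\int_Xx\dd\mu=0$, so $\mu$ is concentrated at $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Since $\beta$ is irrational and $(a,c)\ne(1,0)$, we have $\gamma\ne\beta$. Now combine Theorem~\ref{thm:affine} with Lemma~\ref{lem:reduction}.
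\end{proof}

\section{Squares and products of bases}\label{sec:square}

For the squared base, only the choice of $F$ and $G$ changes.

\begin{proof}[Proof of Theorem~\ref{thm:square}]
We have
$$
T_{\beta^2}(x)\equiv T_\beta T_\beta(x)+\lfloor\beta x\rfloor\beta\pmod1 .
$$
Proposition~\ref{prop:drift}, with $q=1$ and $\theta=\beta$, gives $\int_X\lfloor\beta x\rfloor\dd\mu=0$. Then $\int_Xx\dd\mu=0$ by \eqref{eq:digit}, so $\mu=\mu(X)\delta_0$. Lemma~\ref{lem:reduction} now gives \eqref{eq:classification}. If the pair is exceptional, then $\beta^2=\beta+1$, that is, $\beta=(1+\sqrt5)/2$. Conversely, this number lies in $\exc$, with $u=v=1$.
\end{proof}

The two factors of $\beta^2$ may be replaced by different bases.

\begin{proposition}
Let $\beta,\gamma>1$, with $\beta$ irrational. If $T_\beta$, $T_\gamma$ and $T_{\beta\gamma}$ preserve a singular measure $\mu$, then $\mu=\mu(X)\delta_0$.
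\end{proposition}

\begin{proof}
Here $T_{\beta\gamma}(x)\equiv T_\beta T_\gamma(x)+\lfloor\gamma x\rfloor\beta\pmod 1$. Proposition~\ref{prop:drift} and \eqref{eq:digit} give $(\gamma-1)\int_Xx\dd\mu=0$.
\end{proof}

\section{The excluded relation and a further question}\label{sec:scope}

\subsection{The resonant case}

When $a+c=1$, the case called \textbf{resonant} in \cite{Zhao}, equation \eqref{eq:moment} says nothing about $\mu$. The conclusion of Theorem~\ref{thm:affine} can then fail because of a common fixed point, as in \cite[Proposition~4.1]{Zhao}. For example, let $\beta>2$, $\gamma=2\beta-1$ and $x=1/(\beta-1)\in(0,1)$. Then $\beta x=x+1$ and $\gamma x=x+2$, so both maps preserve $\delta_x$.

\subsection{A further question}

If $1,\beta,\gamma$ are linearly independent over $\mathbb Q$, the difference $\beta\lfloor\gamma x\rfloor-\gamma\lfloor\beta x\rfloor$ between the two compositions involves two independent rotations, and Proposition~\ref{prop:drift} does not apply to it. Is $\common(\beta,\gamma)=\{\delta_0\}$ for every such pair? This is a variant of the first question in \cite[Section~5.2]{Zhao}, and the present argument does not settle it.

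\section*{Use of generative AI}
The proofs and the text of this note were produced by Claude (Anthropic).

\end{document}
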